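\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Local Shearer bound with bounded waiting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every triangle-free graph has an infinite sequence of independent sets in which each vertex $v$ appears at least once among any $(1+o(1))\frac{d(v)}{\ln d(v)}$ consecutive sets. The local Shearer bound of Martinsson and Steiner says that this rate can be achieved on average. Our theorem contains both their result and Molloy's bound on the chromatic number, and it assumes nothing about the minimum or maximum degree. We also prove that, to leading order, only the neighbors of $v$ whose degree is $d(v)^{1+o(1)}$ need to be counted, which improves the probability in the local Shearer bound for irregular graphs. The sequences we construct are almost periodic at every vertex. We show that exact periodicity is impossible, even at the cost of an arbitrary constant factor.
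\end{abstract}

\maketitle

\section{Introduction}

In 1983, Shearer~\cite{shearer} proved that an $n$-vertex triangle-free graph of average degree $d$ has an independent set of size $(1-o(1))\frac{\ln d}{d}n$. This yields the estimate $R(3,k)\le(1+o(1))\frac{k^2}{\ln k}$ for Ramsey numbers, which Hefty, Horn, King and Pfender~\cite{HHKP} have matched up to a factor of $2$.

Two extensions of Shearer's theorem retain its leading constant. The first is \emph{integral}: building on work of Johansson (see~\cite{MR}), Molloy~\cite{molloy} showed that triangle-free graphs of maximum degree $\Delta$ have chromatic number at most $(1+o(1))\frac{\Delta}{\ln\Delta}$. The second is \emph{local}. It was conjectured by Kelly and Postle~\cite{KP} and proved by Martinsson and Steiner.

\begin{theorem}[Local Shearer bound~\cite{MS}]\label{thm:MS}
Every triangle-free graph has a random independent set $I$ such that $\Prob[v\in I]\ge(1-o(1))\frac{\ln d(v)}{d(v)}$ for all vertices $v$, where $o(1)\to0$ as $d(v)\to\infty$.
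\end{theorem}

Davies~\cite{davies} extended Theorem~\ref{thm:MS} to graphs with sparse neighborhoods. Davies, Dhawan, Methuku, Nguyen and Seo~\cite{DDMNS} extended it, with a smaller constant, to $K_r$-free graphs. These results are fractional: they control averages over a collection of independent sets whose size may grow with the graph. On the integral side, Bonamy, Kelly, Nelson and Postle~\cite{BKNP} and Davies, de Joannis de Verclos, Kang and Pirot~\cite{DJKP} proved versions of Molloy's theorem with local list sizes. There each vertex receives a single color, and the minimum degree has to be at least polylogarithmic in $\Delta$. For lists, some condition on the minimum degree is unavoidable~\cite{DJKP}.

A setting that is integral and local at once was studied by Amir, Kapah, Kopelowitz, Naor and Porat~\cite{AKKNP}. A \emph{schedule} of a graph is a sequence $(I_t)_{t\in\Z}$ of independent sets. A vertex has \emph{waiting time} at most $m$ if it lies in at least one of any $m$ consecutive sets. Amir et al.\ showed that every graph has a schedule with waiting times at most $d(v)+1$, which is optimal for cliques.

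\medskip
\paragraph*{\textbf{Our results.}} We prove that for triangle-free graphs, the waiting times can be shortened by the full logarithmic factor of Shearer's bound. Graphs are finite, and to keep logarithms positive we let $d(v)$ denote the maximum of $2$ and the degree of $v$.

\begin{theorem}\label{thm:main}
There is an integer-valued function $m(d)=(1+o(1))\frac{d}{\ln d}$ such that every triangle-free graph has a schedule in which each vertex $v$ has waiting time at most $m(d(v))$.
\end{theorem}

In particular, for \emph{every} $k$, the sets $I_1,\dots,I_k$ cover each vertex $v$ at least $\lfloor k/m(d(v))\rfloor$ times. Choosing one of them uniformly at random and passing to a subsequential limit as $k\to\infty$ gives Theorem~\ref{thm:MS}. At the other extreme, coloring $v$ with the least $t\ge1$ such that $v\in I_t$ gives a proper coloring in which $v$ has color at most $m(d(v))$. This contains Molloy's bound on the chromatic number.

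Theorem~\ref{thm:main} follows from a more precise statement, in which neighbors of very different degree are not counted. Define
\[
d^*(v):=\max\Big\{\big|\{u\in N(v):|\ln d(u)-\ln d(v)|\le(\ln d(v))^{3/4}\}\big|,\ \ d(v)e^{-(\ln d(v))^{1/8}}\Big\}.
\]
Note that $d^*(v)\le d(v)$ and that the second term in the maximum is $o(d(v))$.

\begin{theorem}\label{thm:refined}
There is an absolute constant $C$ such that every triangle-free graph has a schedule in which each vertex $v$ has waiting time at most
\[
\Big(1+\frac{C}{(\ln d(v))^{1/5}}\Big)\frac{d^*(v)}{\ln d(v)}.
\]
Moreover, the times at which $v$ appears have the form $a_v+im_v+e_{v,i}$ for $i\in\Z$, where $a_v$ and $m_v>0$ are integers and $0\le e_{v,i}\le m_v\exp(-\frac12\sqrt{\ln d(v)})$.
\end{theorem}

Thus the probability in Theorem~\ref{thm:MS} can be raised to $(1-o(1))\frac{\ln d(v)}{d^*(v)}$, simultaneously for all vertices. For example, it doubles at every vertex $v$ half of whose neighbors have degree outside $[d(v)^{0.99},d(v)^{1.01}]$.

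It is natural to ask whether the errors $e_{v,i}$ can be removed. A schedule is \emph{perfectly periodic} if the times at which each vertex appears form a residue class, whose modulus is the \emph{period} of the vertex. For general graphs this costs at most a factor of $2$, since periods at most $2d(v)$ can always be achieved~\cite{AKKNP}. In our setting no constant factor suffices.

\begin{theorem}\label{thm:periodic}
For every $C\ge1$ there is a triangle-free graph with no perfectly periodic schedule in which each vertex $v$ has period at most $C\frac{d(v)}{\ln d(v)}$.
\end{theorem}

We do not improve Shearer's leading constant for regular graphs. The constant $1$ in Theorem~\ref{thm:main} cannot be lowered below $\frac12$, by a result of Bollob\'as~\cite{bollobas}, and lowering it at all would improve the leading constant in the upper bound on $R(3,k)$. We also do not treat the vertex-weighted form of Theorem~\ref{thm:MS} given in~\cite{MS}.

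The proof of Theorem~\ref{thm:refined} has two parts. The first is a semi-random argument. Its weight update is the one used by Martinsson and Steiner~\cite{MS}, and the idea of tracking an entropy of the weights is Johansson's. We multiply the entropy by a truncated tangent line of $x\mapsto1/x$, which plays the role that the convexity of Shearer's function plays in~\cite{MS}. Related potentials appear in~\cite{davies,DDMNS}. This avoids the factor $4$ lost in the semi-random proof of Pettie and Su~\cite{PS}. The second part deals with vertices whose neighbors have enormously larger degree. The Local Lemma cannot protect such a vertex directly, so we protect it by a sparse system of extra constraints among the vertices of large degree.

\medskip
\paragraph*{\textbf{Organization.}} Section~\ref{sec:key} contains the semi-random argument, stated as Theorem~\ref{thm:aux}. In Section~\ref{sec:proofs} we use it to prove Theorems~\ref{thm:main} and~\ref{thm:refined}, and we then construct the graphs for Theorem~\ref{thm:periodic}.

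\section{Key technical result}\label{sec:key}

Fix a sufficiently large integer $L_0$. A \emph{level} is a real number $L\ge L_0$ whose square is an integer. All implicit constants in this section are absolute. With each level we associate the parameters
\[
D=e^L,\qquad q=\big\lceil \exp(L^{1/2})\big\rceil,\qquad r=\exp(L^{1/5}),\qquad s=\Big\lceil(1+L^{-1/5})\frac{D}{qL}\Big\rceil .
\]
If an object $x$ has a level $L_x$, we write $D_x,q_x,r_x,s_x$ for its parameters, and we drop the subscript when the object is clear. Two levels $L\le L'$ are \emph{close} if $L'\le L+L^{2/3}$. Otherwise $L'$ is \emph{far above} $L$. We use the same words for objects with these levels. For a function $z$ and a set $A$, we write $z(A):=\sum_{x\in A}z_x$.

\begin{theorem}\label{thm:aux}
Consider finitely many disjoint sets, called \emph{windows}, whose elements are called \emph{slots}. Each window $P$ has a level, shared by its slots, and $|P|=s_P$. Each slot $x$ has a \emph{time} $t(x)\in\Z$, and the slots of a window have distinct times. Let $H$ and $H'$ be graphs on the slots, all of whose edges join distinct windows with close levels. Suppose that
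\begin{enumerate}
\item[(i)] $H$ is triangle-free, and $t(x)=t(y)$ for all $xy\in E(H)$;
\item[(ii)] $0<|t(x)-t(y)|\le\min\{r_x,r_y\}$ for all $xy\in E(H')$;
\item[(iii)] $\sum_{y\in N_H(x)}q_y+L_x^5\sum_{y\in N_{H'}(x)}q_y\le(1+1/L_x)D_x$ for every slot $x$.
\end{enumerate}
Suppose also that for every window $P$ and every choice $\sigma$ of one slot from each window far above $P$, we are given a set $B_P(\sigma)\subseteq P$ of size at most $s_P/L_P$.

Then we can choose one slot from each window so that the chosen slots are independent in $H\cup H'$ and, for every $P$, the slot chosen from $P$ is not in $B_P(\sigma)$, where $\sigma$ is the choice made in the windows far above $P$.
\end{theorem}

We need three standard tools. The first is the Lov\'asz Local Lemma~\cite{AS}, in the following form. Suppose that each of finitely many events $A_i$ is mutually independent of the other events with index outside a set $\Gamma_i$. If there are $x_i\in[0,1)$ with $\Prob[A_i]\le x_i/2$ and $\sum_{j\in\Gamma_i}x_j\le1/2$ for all $i$, then with positive probability no $A_i$ occurs. The second is a weighted form of the tail bound for read-$k$ families~\cite{GLSS}.

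\begin{lemma}\label{lem:read}
Let $F=\sum_ic_iF_i$, where $c_i>0$ and $F_i\in[0,1]$ is a function of a subset $A_i$ of a finite family of independent random variables. Suppose that each variable $\xi$ has \emph{load} $\sum_{i:\xi\in A_i}c_i\le\beta$. Then for $a>0$,
\[
\Prob[|F-\E F|\ge a]\le2\exp\Big(-\frac{2a^2}{\beta\sum_ic_i}\Big)\qquad\text{and}\qquad\Prob[F=0]\le\exp(-\E F/\beta).
\]
\end{lemma}

\begin{proof}
Finner's inequality~\cite{finner} states that under the load condition, $\E\prod_if_i^{c_i/\beta}\le\prod_i(\E f_i)^{c_i/\beta}$ whenever each $f_i$ is a non-negative function of $A_i$. Taking $f_i=\exp(\lambda\beta(F_i-\E F_i))$ and using Hoeffding's lemma gives $\E e^{\lambda(F-\E F)}\le\exp(\lambda^2\beta\sum_ic_i/8)$ for all real $\lambda$. This implies the first bound. For the second, take $f_i=\one[F_i=0]$ and note that $\E f_i\le1-\E F_i$.
\end{proof}

The third is the quadratic case of the Kim--Vu inequality~\cite{KV}; see~\cite[Section~7.8]{AS}.

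\begin{lemma}\label{lem:KV}
Let $F=\sum_{i<j}c_{ij}\xi_i\xi_j$, where $c_{ij}\ge0$ and $\xi_1,\dots,\xi_n$ are independent $\{0,1\}$-valued variables. Suppose that $\E F\le1$, and that all $c_{ij}$ and all $\E[\partial F/\partial\xi_i]$ are at most $\beta\le1$. Then $\Prob[|F-\E F|>100\lambda^2\sqrt\beta]\le15ne^{-\lambda}$ for all $\lambda>1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
We choose the slots in rounds. A window is \emph{finished} once a slot has been chosen from it. For a level $L$, let $\kappa:=D\exp(-L^{3/4})$, and define
\[
g(0):=0,\qquad g(z):=z\ln(e\kappa/z)\ \text{ for }0<z\le\kappa,\qquad g(z):=\kappa\ \text{ for }z>\kappa.
\]
The function $g$ is concave and non-decreasing. It satisfies $z\ln(e\kappa/z)\le g(z)\le\kappa$ for all $z>0$, and $g(z)\le Lz$ for $z\ge1$.

Each unfinished window $P$ carries a multiplier $\mu_P\ge1$, and each $x\in P$ carries a number $z_x\in\{0\}\cup[q,\kappa]$. The \emph{weight} of $x$ is $w_x:=\mu_Pz_x$. Slots of finished windows have weight $0$. Put $a_{xy}:=1$ for $xy\in E(H)$, $a_{xy}:=L_x^5$ for $xy\in E(H')$, and $a_{xy}:=0$ otherwise. Using the parameters of $P$, define
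\[
X_x:=\sum_ya_{xy}w_y\qquad\text{and}\qquad S_P:=\frac1D\sum_{x\in P}g(z_x)\max\Big\{2-\frac{X_x}{D},\,0\Big\}.
\]
Initially $\mu_P=1$ and $z_x=q_x$. By (iii), at the start we have
\begin{equation}\label{eq:start}
S_P\ge\frac{sq}{D}\big(L-L^{3/4}-L^{1/2}\big)\Big(1-\frac1L\Big)\ge1+L^{-1/5}-O(L^{-1/4}).
\end{equation}

The rounds are grouped into \emph{epochs} $j=J,J-1,\dots,L_0$, where the integer $J$ exceeds twice the largest level. Epoch $j$ consists of $j^8$ rounds and uses the parameters
\[
\theta:=j^{-5},\qquad\tau:=\theta e^{-j}.
\]
In epoch $j$, an unfinished window of level $L$ is \emph{awake} if $j\le L+L^{2/3}$, and it is \emph{tracked} if $j\le L+4L^{2/3}$. Unless specified otherwise, neighbors are taken in $H\cup H'$. A round consists of four steps.
\begin{enumerate}
\item For every window $P$ that is awake for the first time, set $z_x:=0$ on $B_P(\sigma)$. Then set $z_x:=0$ simultaneously for all $x$ with $X_x\ge2D_x$.
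\item Let $p_x:=\tau w_x$ for slots of awake windows and $p_x:=0$ for all other slots. In each unfinished window $P$, fix an inclusion-maximal subset $P^\circ$ with $p(P^\circ)\le\theta$. \emph{Activate} each slot $x$ independently with probability $1-e^{-p_x}$.
\item From each window that contains an activated slot with no activated neighbor, choose one such slot.
\item Let $K_x:=e^{p(N_H(x))}\one[\text{no slot of }N_H(x)\text{ is activated}]$. Replace $z_x$ by $0$ if a slot of $N_{H'}(x)$ is activated, and by $\min\{K_xz_x,\kappa\}$ otherwise. Replace $\mu_P$ by $e^{p(P^\circ)}\mu_P$.
\end{enumerate}
We will fix the outcomes of the rounds so that after Step~1 of each round, every unfinished window $P$ satisfies
\begin{equation}\label{eq:inv}
L\le j,\qquad z(P)\le2D/L,\qquad\mu_P\le\exp(3L^{2/3}).
\end{equation}
In fact, we will show that $P$ is finished by the end of epoch $\lceil L\rceil$. Then all windows far above $P$ are finished when $P$ wakes up, so Step~1 is well defined. A slot of weight $0$ is never activated again, and all neighbors of a chosen slot receive weight $0$. Hence the chosen slots will be as required.

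If $P$ is not tracked, then no slot within distance two of $P$ lies in an awake window, so Steps~2--4 change neither $S_P$, nor $\mu_P$, nor the values $z_x$ on $P$. For tracked windows we use the following claim. Unprimed quantities are taken after Step~1, and primed quantities after Step~4.

\begin{claim*}
Suppose that \eqref{eq:inv} holds for all unfinished windows. Then, with positive probability, every tracked window $P$ that remains unfinished satisfies
\[
z'(P)\le z(P)+\theta^2D,\qquad S'_P\ge S_P-\tau z(P)-O(\theta^2),\qquad p(P)<\exp(L^{2/3}).
\]
\end{claim*}

\begin{proof}[Proof of the Claim]
Fix a tracked window $P$ of level $L$, so that $j=(1+o(1))L$, and let $\beta:=\exp(-L^{0.7})$. By Step~1 and~\eqref{eq:inv}, every slot $y$ of positive weight satisfies
\begin{equation}\label{eq:small}
p(N_{H\cup H'}(y))\le\tau X_y\le2\tau D_y\le2\theta,
\end{equation}
and so $K_y\le2$. If $Q$ is an unfinished window close to $P$, possibly $P$ itself, then \eqref{eq:inv} also gives
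\begin{equation}\label{eq:Q}
w(Q)\le D\exp(5L^{2/3})\qquad\text{and}\qquad p_y\le\tau\mu_Q\kappa_Q\le\beta\quad\text{for all }y\in Q.
\end{equation}
From now on, $x$ ranges over the slots of $P$ of positive weight, and $y$ over the neighbors of $x$ of positive weight. Let $Q(y)$ be the window of $y$, and put
\[
c_x:=\frac{g(z_x)}{D},\qquad c_{xy}:=\frac{c_xa_{xy}w_y}{D},\qquad c_Q:=\sum_x\sum_{y\in Q}c_{xy}.
\]
We have $c_x\le\exp(-L^{3/4})$, $\sum_xc_x\le Lz(P)/D\le2$ and $\sum_yc_{xy}=c_xX_x/D\le2c_x$. A slot has at most $2r+1$ neighbors in $P$, so \eqref{eq:Q} implies
\[
c_Q\le(2r+1)L^5\exp(-L^{3/4})\,w(Q)/D\le\beta.
\]

Let $U_x:=g(K_xz_x)/g(z_x)\in[0,2]$, and let $Z_x$ be the indicator that a slot of $N_{H'}(x)$ is activated. Let $Q^\circ_x$ be obtained from $Q^\circ$ by removing the slot with time $t(x)$, if there is one, and put
\[
M_{x,Q}:=e^{p(Q_x^\circ)}\one[\text{no slot of }Q^\circ_x\text{ is activated}].
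\]
Let $Y_Q$ count the edges of $H\cup H'$ that have one end in $Q^\circ$ and both ends activated. If $Q$ remains unfinished, then either no slot of $Q^\circ$ is activated or $Y_Q\ge1$. Hence $w'_y\le w_yK_y(e^\beta M_{x,Q}+2Y_Q)$ for $y\in Q$. If $P$ remains unfinished, it follows that
\begin{equation}\label{eq:F}
S_P'\ge\sum_xc_xU_x\Big(2-2Z_x-\frac{X'_x}{D}\Big)\ge F_1-e^\beta F_2-8F_3,
\end{equation}
where
\[
F_1:=2\sum_xc_xU_x(1-Z_x),\qquad F_2:=\sum_{x,y}c_{xy}U_xK_yM_{x,Q(y)},\qquad F_3:=\sum_Qc_QY_Q.
\]

We first compute expectations. The sets $N_H(x)$ and $N_H(y)$ are disjoint: if $xy\in E(H)$ this is because $H$ is triangle-free, and if $xy\in E(H')$ it is because $t(x)\ne t(y)$. The set $Q(y)^\circ_x$ is disjoint from both, as it contains no slot with time $t(x)$ and no neighbor of $y$. So $U_x$, $K_y$ and $M_{x,Q(y)}$ are independent, and the last two have mean $1$. Since $\E Z_x\le\tau X_x/L^5=O(\theta^2)$, we get
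\[
\E[F_1-F_2]\ge\sum_xc_x\,\E[U_x]\Big(2-\frac{X_x}{D}\Big)-O(\theta^2).
\]
Writing $\lambda:=p(N_H(x))\le\tau X_x$, we have $\E g(K_xz_x)=e^{-\lambda}g(e^\lambda z_x)\ge g(z_x)-\lambda z_x$. As $X_x(2-X_x/D)\le D$, we conclude that
\begin{equation}\label{eq:mean}
\E[F_1-F_2]\ge S_P-\tau z(P)-O(\theta^2).
\end{equation}
Moreover, $\E Y_Q\le2\theta^2$ by~\eqref{eq:small}, so $\E F_3\le8\theta^2$.

We turn to concentration. Consider the activation of a slot with time $t$ in a window $Q$. It affects only those terms of $F_1$ and $F_2$ for which $|t(x)-t|\le r$ or $y\in Q$, and their coefficients sum to $O(\beta)$. All coefficients together sum to $O(1)$, and the random factors are bounded. By Lemma~\ref{lem:read}, each of $F_1$ and $F_2$ is within $\theta^2$ of its mean, except with probability $2\exp(-\Omega(\theta^4/\beta))\le e^{-j^2}$. The same holds for $\sum_x(z_x/D)K_x$, which has mean $z(P)/D$ and is at least $z'(P)/D$.

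An unfinished window has at most $e^j$ slots, and by (iii) each of them has at most $2e^j$ neighbors. Thus $F_3$ is a quadratic polynomial in the activations of $e^{O(j)}$ slots of positive weight. Its coefficients are at most $2\beta$, and by \eqref{eq:small} so are its expected partial derivatives. Lemma~\ref{lem:KV} with $\lambda=j^3$ shows that $F_3\le9\theta^2$, except with probability at most $e^{-j^2}$. Since $(e^\beta-1)F_2=O(\theta^2)$, these estimates together with \eqref{eq:F} and \eqref{eq:mean} give the first two inequalities of the claim.

Now suppose that $p(P)\ge\exp(L^{2/3})$. By \eqref{eq:small} and \eqref{eq:Q}, the expected number of activated slots of $P$ with no activated neighbor is at least $p(P)/2$. This number is a sum of indicators in which each activation has load at most $2r+1$. By Lemma~\ref{lem:read}, $P$ remains unfinished with probability at most $\exp(-p(P)/(4r+2))\le e^{-j^2}$.

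Let $A_P$ be the union of the exceptional events above. It has probability $O(e^{-j^2})$. Call two unfinished windows adjacent if an edge joins them. This defines a graph of maximum degree at most $2e^{2j}$, and $A_P$ depends only on the activations in windows within distance two of $P$. So $A_P$ is mutually independent of all but $e^{O(j)}$ other such events, and the Local Lemma proves the claim.
\end{proof}

In each round we fix an outcome given by the claim. Suppose that \eqref{eq:inv} has held in all rounds so far, and let $P$ be a window that is still unfinished. It has been tracked in $O(L^{8+2/3})$ rounds, so the sum of $\theta^2$ over these rounds is $O(L^{-4/3})$. In particular,
\[
z(P)\le qs+O(DL^{-4/3})\le2D/L.
\]
Next we bound the total decrease of $S_P-1/\mu_P$, leaving aside the terms $O(\theta^2)$.
\begin{itemize}
\item In a round in which $P$ is tracked but not awake, $\tau D\le\exp(-L^{2/3})$. These rounds cost $O(1/L)$ in total. Each of them multiplies $z_x$ by at most $e^{2\tau D}$, so $z_x\le2q$ for all $x\in P$ when $P$ wakes up.
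\item The deletion of $B_P(\sigma)$ therefore costs at most $(s/L)\cdot4qL/D=O(1/L)$. The other deletions in Step~1 do not decrease $S_P$.
\item If $P$ is awake and $P^\circ=P$, then $1/\mu_P$ decreases by $(1-e^{-p(P)})/\mu_P\ge\tau z(P)-\theta^2$. This pays for the loss in $S_P$.
\item If $P$ is awake and $P^\circ\ne P$, then $p(P^\circ)\ge\theta/2$ by \eqref{eq:Q}, so $\tau z(P)\le2\theta/L\le4p(P^\circ)/L$. These rounds cost at most $4\ln(\mu_P)/L$ in total. This is $O(L^{-1/3})$, because $\mu_P$ obeyed \eqref{eq:inv} in the last round and has since grown by a factor of at most $e^\theta$.
\end{itemize}
By \eqref{eq:start}, at all times so far we have $S_P-1/\mu_P\ge L^{-1/5}/2$. Since $S_P\le2Lz(P)/D$, this implies
\begin{equation}\label{eq:lower}
z(P)\ge D/L^2.
\end{equation}
In every round in which $P$ was awake, we had $\mu_P\tau z(P)=p(P)<\exp(L^{2/3})$ and $\tau D\ge(2L)^{-5}\exp(-L^{2/3})$. By~\eqref{eq:lower}, after such a round $\mu_P\le O(L^7)\exp(2L^{2/3})\le\exp(3L^{2/3})$.

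Finally, in each round of epoch $j=\lceil L\rceil$, inequality \eqref{eq:lower} gives $p(P^\circ)\ge\min\{\theta/2,\tau z(P)\}\ge\theta/(eL^2)$. If $P$ were unfinished at the end of this epoch, we would have $\ln\mu_P\ge j^8\theta/(eL^2)\ge L/e$, contradicting the bound just proved. Hence \eqref{eq:inv} is maintained and every window is finished in time.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:refined} and~\ref{thm:periodic}}\label{sec:proofs}

Suppose that each vertex $v$ of a graph has a level $L_v$. The \emph{cells} of $v$ are the integer intervals $[is_v,(i+1)s_v)$ for $i\in\Z$. Given a \emph{phase} $\varphi(v)\in\Z/q_v\Z$, the \emph{windows} of $v$ are its cells with index $i\equiv\varphi(v)\pmod{q_v}$. We will deduce Theorem~\ref{thm:refined} from the following statement.

\begin{proposition}\label{prop:schedule}
Let $G$ be a triangle-free graph whose vertices have levels. Suppose that each vertex $v$ has degree at most $D_v\exp(L_v^{1/7})$ and has at most $D_v$ neighbors whose level is close to $L_v$. Then there are phases and a schedule of $G$ such that each vertex appears exactly once in each of its windows, and at no other time.
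\end{proposition}

\begin{proof}
Let $R(v)$ be the set of vertices $u$ with $L_u\ge L_v^5$ that are joined to $v$ by a walk of length at most $L_v$ whose internal vertices have level at most $L_v$. Our aim is that the vertices of $R(v)$ together use at most two times in each cell of $v$.

\medskip
\noindent\emph{Counting.} A vertex of level at most $L$ has degree at most $e^{2L}$. Put $k_u:=\exp(3L_u^{2/5})$. Counting walks from either end shows that
\begin{equation}\label{eq:R}
|\{v:u\in R(v)\}|\le D_uk_u,\qquad\text{and if }u\in R(v)\text{ then }|R(v)|\le k_u.
\end{equation}
Note also that $s_v\le r_u$ whenever $u\in R(v)$. For $u\ne u'$, let $n(u,u')$ be the number of vertices $v$ with $u,u'\in R(v)$. Call the pair $uu'$ \emph{heavy} if $n(u,u')\ge\min\{D_u,D_{u'}\}^{1/2}$.

Fix a vertex $u$, to which all parameters without subscript refer. Call $u'\neq u$ \emph{relevant} to $u$ if $L-L^{2/3}\le L_{u'}<L^5$. Every other vertex close to $u$ is relevant to $u$. By~\eqref{eq:R} we have $\sum_{u'}n(u,u')\le Dk^2$, so at most $D^{0.6}$ relevant vertices form a heavy pair with $u$. Call three distinct vertices a \emph{light triple} if they lie in a common set $R(v)$ and contain no heavy pair. Let $\mathcal T(u)$ be the set of ordered pairs $(u',u'')$ of vertices relevant to $u$ such that $\{u,u',u''\}$ is a light triple. By~\eqref{eq:R}, we have $|\mathcal T(u)|\le Dk^3$, and each vertex occurs in at most $2D^{1/2}k$ pairs of $\mathcal T(u)$.

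\medskip
\noindent\emph{Choosing the phases.} Let $T_v$ be the union of the windows of $v$. Let $T^*_v$ be the union of the cells of $v$ whose index differs by at most $2$ from that of a window. Thus $T_v^*$ contains all integers within distance $2s_v$ of $T_v$.

\begin{claim*}
There are phases such that for every vertex $u$ and every $t\in\Z$:
\begin{enumerate}
\item[(P1)] the sum of $q_{u'}$ over all neighbors $u'$ close to $u$ with $t\in T_{u'}$ is at most $D+D^{0.9}$;
\item[(P2)] at most $s/L^2$ neighbors $u'$ of $u$ are relevant to $u$, lie far above $u$, and satisfy $t\in T^*_{u'}$;
\item[(P3)] at most $Dq^{-3/2}$ pairs $(u',u'')\in\mathcal T(u)$ satisfy $t\in T^*_{u'}\cap T^*_{u''}$.
\end{enumerate}
\end{claim*}

\begin{proof}[Proof of the Claim]
Choose the phases independently and uniformly, so that $\Prob[t\in T_v]=1/q_v$ and $\Prob[t\in T^*_v]=5/q_v$. Fix $u$ and $t$. The quantity in (P1) has mean at most $D$. Those in (P2) and (P3) have means at most
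\[
5D\exp\big(L^{1/7}-L^{1/2}-\tfrac13L^{1/6}\big)\le\frac{s}{2L^2}\qquad\text{and}\qquad25Dk^3\exp\big(-2L^{1/2}+2L^{1/6}\big)\le\frac{D}{2q^{3/2}},
\]
respectively. In all three cases Lemma~\ref{lem:read} applies with coefficient sum at most $D^{1+o(1)}$ and loads at most $D^{1/2+o(1)}$. So a deviation of $D^{0.9}$ has probability at most $\exp(-D^{0.3-o(1)})$.

The three conditions depend on $t$ only through the indices modulo $q'$ of the cells containing $t$, where $q'$ is the parameter of a level $L'<L^5$. There are fewer than $L^{10}$ such levels, so there are at most $\exp(L^{13})$ cases. Hence the event $A_u$ that a condition fails at $u$ for some $t$ has probability at most $\exp(-D^{1/4})$.

The event $A_u$ involves only the phases of vertices $u'$ relevant to $u$ with $uu'\in E(G)$ or $n(u,u')>0$. There are at most $e^{2L}$ of these, and by the same count each is involved in at most $e^{2L_{u'}}\le\exp(2L^5)$ events. If $A_{\tilde u}$ is one of those events, then $L_{\tilde u}^5>L_{u'}\ge L/2$. Put $x_u:=\exp(-D_u^{1/5})$. The sum of $x_{\tilde u}$ over all events that share a phase with $A_u$ is at most
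\[
\exp(3L^5)\exp\Big(-\exp\big(\tfrac15(L/2)^{1/5}\big)\Big)\le\frac12,
\]
so the Local Lemma applies.
\end{proof}

\noindent\emph{Applying Theorem~\ref{thm:aux}.} Fix such phases. We have to choose a time in each window so that adjacent vertices never receive the same time. By compactness, it suffices to do this for an arbitrary finite collection of windows. The slots of a window of $u$ are the pairs $(u,t)$ with $t$ in that window. Let $H$ join $(u,t)$ and $(u',t)$ whenever $uu'\in E(G)$ and $u,u'$ are close. This graph satisfies (i).

Let $u_1\ne u_2$ and $L_{u_1}\le L_{u_2}<L_{u_1}^5$. We say that two slots $(u_1,t_1)$ and $(u_2,t_2)$ \emph{clash} if $0<|t_1-t_2|\le r_{u_1}$ and one of the following holds:
\begin{itemize}
\item the pair $u_1u_2$ is heavy;
\item there is a light triple $\{u_1,u_2,u_3\}$ with $L_{u_2}\le L_{u_3}<L_{u_1}^5$ and $t_1,t_2\in T^*_{u_3}$.
\end{itemize}
Let $H'$ consist of the clashes between slots with close levels. This graph satisfies (ii).

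To check (iii), let $(u',t')$ be an $H'$-neighbor of $(u,t)$. Then $u'$ is relevant to $u$ and $t\in T^*_{u'}$. So either $uu'$ is heavy, or $u'$ is the first vertex of a pair counted in (P3). There are therefore at most $2Dq^{-3/2}$ choices for $u'$, and at most $2r$ choices for $t'$. Also $q_{u'}\le2q\exp(L^{1/6})$. The second term in (iii) is thus at most $8L^5r\exp(L^{1/6})Dq^{-1/2}\le D/(2L)$. Together with (P1), this proves (iii).

Let $P$ be a window of $u$, and let $\sigma$ be a choice of slots in the windows far above $P$. Call a slot $(u,t)$ of $P$ \emph{blocked} if some slot $(u',t')$ of $\sigma$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $u'\in R(u)$ and $|t-t'|\le r$;
\item[(b)] $u'$ is a neighbor of $u$ relevant to $u$, and $t=t'$;
\item[(c)] $(u,t)$ and $(u',t')$ clash.
\end{enumerate}
Let $B_P(\sigma)$ be the set of blocked slots if there are at most $s/L$ of them, and let it be empty otherwise. Choose slots according to Theorem~\ref{thm:aux}.

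\begin{claim*}
For every vertex $u$, the chosen slots of the vertices in $R(u)$ use at most two distinct times in each cell of $u$. Moreover, no chosen slot of $u$ is blocked.
\end{claim*}

\begin{proof}[Proof of the Claim]
We use downward induction on the level of $u$. Suppose that chosen slots $(u_i,t_i)$ with $u_i\in R(u)$, for $i=1,2,3$, have distinct times in one cell of $u$, where $L_{u_1}\le L_{u_2}\le L_{u_3}$. The times differ by less than $s\le r_{u_1}$, so the $u_i$ are distinct. By induction, none of the three slots is blocked.

If $L_{u_3}\ge L_{u_1}^5$, then joining the two walks at $u$ shows that $u_3\in R(u_1)$, since $2L\le L_{u_1}$. Then $(u_1,t_1)$ is blocked by (a), a contradiction. So $L_{u_3}<L_{u_1}^5$. If two of the $u_i$ form a heavy pair, their slots clash. Otherwise the triple is light and $t_1,t_2\in T^*_{u_3}$, so $(u_1,t_1)$ and $(u_2,t_2)$ clash. But a clash is either an edge of $H'$ or blocks its lower slot by (c). This contradiction proves the first assertion.

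For the second, it suffices to show that a window $P$ of $u$ has at most $s/L$ blocked slots. By the first assertion, at most $6(2r+1)$ are blocked by (a). A vertex far above $u$ has cells longer than $P$, and it has at most one chosen slot within distance $r$ of $P$. If such a vertex $u'$ blocks a slot of $P$ by (b) or (c), then both endpoints of $P$ lie in $T^*_{u'}$. By (P2), at most $s/L^2$ slots are blocked by (b). In case (c), either $uu'$ is heavy, or there is a pair $(u',u'')\in\mathcal T(u)$ such that $u''$ is far above $u$ and $T^*_{u''}$ meets $P$. Then $T^*_{u''}$ contains an endpoint of $P$. Applying (P3) at both endpoints, we find at most $D^{0.6}+2Dq^{-3/2}$ such vertices $u'$, each blocking at most $2r$ slots. The total is at most
\[
6(2r+1)+s/L^2+2r\big(D^{0.6}+2Dq^{-3/2}\big)\le s/L.\qedhere
\]
\end{proof}

Finally, let $uu'\in E(G)$ with $L_u\le L_{u'}$, and suppose that $(u,t)$ and $(u',t)$ are both chosen. If $u$ and $u'$ are close, these slots are adjacent in $H$. If $L_{u'}\ge L_u^5$, then $u'\in R(u)$ and $(u,t)$ is blocked by (a). In the remaining case it is blocked by (b). All three cases are impossible, which proves the proposition.
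\end{proof}

It remains to choose the levels.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:refined}]
Call $v$ \emph{small} if $\ln d(v)\le4L_0$. Let $L_v$ be the least level that is at least $\ln d(v)$ if $v$ is small, and the least level that is at least $\ln d^*(v)$ otherwise. By the second term in the definition of $d^*$, we have $\ln d(v)\le L_v+L_v^{1/7}$ for all $v$. Also, $L_v\le\ln d(v)+1$ whenever $L_v>L_0$.

A small vertex $v$ has at most $D_v$ neighbors. If $v$ is not small and $u$ is a neighbor close to $v$, then $L_u,L_v>L_0$, and hence
\[
|\ln d(u)-\ln d(v)|\le2L_v^{2/3}\le(\ln d(v))^{3/4}.
\]
So $v$ has at most $d^*(v)\le D_v$ such neighbors, and Proposition~\ref{prop:schedule} applies.

In the resulting schedule, the times of $v$ have the stated form with $m_v=q_vs_v$ and $0\le e_{v,i}<s_v=m_v/q_v$. The waiting time of $v$ is at most $(q_v+1)s_v=(1+O(L_v^{-1/5}))D_v/L_v$. If $v$ is not small, then $D_v=(1+O(1/L_v))d^*(v)$ and $L_v=\ln d(v)+O(L_v^{1/7})$, which gives the required bound. If $v$ is small, its waiting time is bounded by a constant, and the bound holds once $C$ is large enough. This proves Theorem~\ref{thm:refined}, and Theorem~\ref{thm:main} follows because $d^*(v)\le d(v)$.
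\end{proof}

We finish with the obstruction to perfect periodicity. The idea is to use vertices at many widely separated scales of degree, and to force each scale to occupy a positive proportion of the integers not used by the scales above it.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $\delta:=e^{-12C}$ and $\varepsilon:=\delta/(240C)$. A \emph{gadget} is a triangle-free graph whose vertices may carry half-edges, called \emph{stubs}, which count towards the degree. A \emph{labeling from $A\subseteq\Z$} assigns elements of $A$ to some of the stubs. A \emph{solution} of a labeled gadget assigns to each vertex $v$ a residue class of modulus at most $Cd(v)/\ln d(v)$ that avoids the labels on the stubs of $v$, so that adjacent vertices receive disjoint classes. We prove the following by induction on $h\ge0$.
\begin{quote}
There is a gadget such that for every periodic set $A\subseteq\Z$ of density greater than $1-h\varepsilon$, some labeling from $A$ has no solution.
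\end{quote}
The theorem follows by taking $h>1/\varepsilon$ and $A=\emptyset$ and turning the stubs into pendant edges.

For $h=0$ the statement is vacuous, and we take one vertex with two stubs. Let $\Gamma$ be a gadget for $h$, with stubs $1,\dots,N$. Let $\Lambda$ be a common multiple of all moduli allowed in $\Gamma$, and put $\eta:=1/(2\Lambda)$. Take a sufficiently large integer $\Delta$ and let $n:=\Delta^4$. There is a triangle-free graph $F$ on $n$ vertices with maximum degree at most $\Delta$ and independence number $\alpha(F)\le40n\ln(\Delta)/\Delta$. Indeed, with high probability the random graph $G(2n,\Delta/(4n))$ satisfies these two bounds and has fewer than $n$ triangles, so we can delete $n$ vertices meeting all of them.

We need a family of $N$-tuples of distinct, pairwise non-adjacent vertices of $F$ with two properties: it meets every product $X_1\times\dots\times X_N$ with all $|X_i|\ge\eta n$, and each vertex occurs in at most $\Delta/2^{N+\Lambda}$ tuples. To obtain it, sample $\lceil4N\eta^{-N}\rceil n$ tuples independently and uniformly, and discard those with equal or adjacent entries. A sample is kept and lies in a given product with probability at least $\eta^N-N^2(\Delta+1)/n\ge\eta^N/2$. So some product is missed with probability at most $2^{Nn}e^{-2Nn}$. The number of samples containing a given vertex is binomial with mean bounded independently of $\Delta$, so the second property also holds with high probability.

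Now give each vertex of $F$ exactly $\Delta$ stubs. For every tuple $(u_1,\dots,u_N)$ of the family, every $J\subseteq\{1,\dots,N\}$, and every union $B$ of residue classes modulo $\Lambda$, add a copy of $\Gamma$ in which each stub $i\in J$ is turned into an edge to $u_i$. We say that this copy has \emph{type} $(J,B)$. The resulting gadget $\Gamma'$ is triangle-free, and the degrees in the copies of $\Gamma$ are unchanged. The vertices of $F$ have degrees between $\Delta$ and $3\Delta$, so their moduli are at most $M:=\lfloor3C\Delta/\ln\Delta\rfloor$.

Let $A$ be periodic of density greater than $1-(h+1)\varepsilon$. Call a residue class of modulus at most $M$ \emph{covered} if less than a $\delta$-fraction of it lies outside $A$. Choose $\ell:=\lfloor\Delta/M\rfloor\ge\ln(\Delta)/(4C)$ intervals of $M$ integers, with starting points independent and uniform modulo a common multiple of $M!$ and the period of $A$. Let $Z$ be the set of elements of $A$ in these intervals, so $|Z|\le\Delta$. The first element of a given covered class in such an interval lies outside $A$ with probability less than $\delta$. Hence the class misses $Z$ with probability at most $\delta^\ell\le\Delta^{-3}$. There are at most $\Delta^2$ classes, so we can fix $Z$ meeting all covered classes.

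Label the stubs of each vertex of $F$ with all the elements of $Z$. For each $B$ such that $A\cup B$ has density greater than $1-h\varepsilon$, fix a labeling $\psi_B$ of $\Gamma$ from $A\cup B$ with no solution. Let $J_B$ be the set of stubs with label in $B\setminus A$. In all copies of type $(J_B,B)$, label the remaining stubs according to $\psi_B$. This is a labeling of $\Gamma'$ from $A$. Suppose that it has a solution.

Let $B$ be the union of those residue classes modulo $\Lambda$ that meet the classes of at least $\eta n$ vertices of $F$. For at least $n-\Lambda\eta n=n/2$ vertices of $F$, the class is contained in $B$. It avoids $Z$, so it is not covered, and its part outside $A$ has density at least $\delta/M$. Each integer lies in the classes of at most $\alpha(F)$ vertices of $F$. Therefore $B\setminus A$ has density at least
\[
\frac{\delta n}{2M\alpha(F)}\ge\frac{\delta}{240C}=\varepsilon,
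\]
and so $\psi_B$ is defined. By the choice of $B$, our family contains a tuple $(u_1,\dots,u_N)$ such that for each $i\in J_B$, the class of $u_i$ contains an integer congruent to $\psi_B(i)$ modulo $\Lambda$. Consider the copy of type $(J_B,B)$ attached to this tuple. All its moduli divide $\Lambda$, so for $i\in J_B$ the vertex joined to $u_i$ avoids $\psi_B(i)$. The solution thus restricts to a solution of $\Gamma$ with the labeling $\psi_B$. This contradiction completes the induction.
\end{proof}

\end{document}
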